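\documentclass[12pt,a4paper]{article}
\usepackage{amsfonts,amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{remark}{Remark}

\newcommand{\NN}{\mathbb{N}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\TT}{\mathbb{T}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\rd}{\,\mathrm{d}}
\newcommand{\ee}{\mathrm{e}}
\newcommand{\vol}{\mathrm{vol}}
\newcommand{\one}{\mathbf{1}}
\allowdisplaybreaks

\begin{document}
\title{Sharp discrepancy bounds for random walks on the torus}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent Prescott and Su conjectured that a random walk with $n$ generators on the
$d$-dimensional torus has, after $k$ steps, discrepancy at least of order $k^{-n/(2d)}$.
We disprove this for all $n\ge 1$ and $d\ge 2$. For $d=2$ we show that the smallest possible
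discrepancy has exact order $k^{-n/2}\log k$. For every $d\ge 2$ we also find the exact order
for typical generators, both in measure and almost everywhere.
\end{abstract}

\section{Introduction}

Let $A$ be a real $n\times d$ matrix with rows $\alpha_1,\ldots,\alpha_n$. The {\it random walk
generated by $A$} on $\TT^d=\RR^d/\ZZ^d$ starts at the origin and has independent steps with law
$$Q_A:=\frac{1}{2n}\sum_{j=1}^n(\delta_{\alpha_j}+\delta_{-\alpha_j}).$$
Its law $Q_A^{*k}$ after $k$ steps has finite support, so it never approaches Lebesgue measure in
total variation. Following a suggestion of Diaconis \cite{Dia}, one uses instead the
{\it discrepancy}, which for a probability measure $\mu$ on $\TT^d$ is
$$D(\mu):=\sup_{I}|\mu(I)-\vol(I)|,$$
with $I$ ranging over the boxes $[a_1,b_1)\times\cdots\times[a_d,b_d)\subseteq[0,1)^d$.
We write $D_k(A):=D(Q_A^{*k})$. The basic question is how fast $D_k(A)$ can tend to zero.
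Background on discrepancy is given in \cite{KN,Nie}.

On the circle the answer is known. Su \cite{Su} treated one generator, and Hensley and Su
\cite{HS} proved that for $d=1$ and any $n$ the best rate is $k^{-n/2}$, attained by badly
approximable generators. In dimension $d$, Prescott and Su \cite{PS} showed that
\begin{equation}\label{eqPS}
D_k(A)\gg k^{-n/2}\ \mbox{ for all $A$},\qquad
D_k(A)\ll_A k^{-n/(2d)}\ \mbox{ for badly approximable $A$}.
\end{equation}
They conjectured that the first bound can be raised to $k^{-n/(2d)}$ for all $A$. Badly
approximable matrices would then give the fastest walks in every dimension. Later work includes
discrepancy bounds for one generator of a given Diophantine type \cite{GRS} and rates in the
Wasserstein metric \cite{Bor}. We know of no improvement of \eqref{eqPS}.

For deterministic point sets of a similar kind, the discrepancy is governed by multiplicative
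Diophantine approximation. This is the theme of Beck's theorem on almost all Kronecker sequences
\cite{Beck}, of Bykovskii's bounds for lattice point sets \cite{Byk}, and of the work of Chow and
Technau \cite{CT}, who smooth both the time average and the box. A random walk provides smooth
weights, but the box keeps its sharp edges.

\bigskip

Here we show that the conjecture fails whenever $d\ge2$, and that the optimal exponent is $n/2$
in every dimension. The failure itself can be seen by averaging over $A$, and most of our effort
goes into the exact orders. For $d=2$ and every $n$ we prove that
$$\inf_A D_k(A)\asymp k^{-n/2}\log k .$$
For every $d\ge 2$ and large $k$, all matrices in $[0,1)^{n\times d}$ outside a set of measure
$o(1)$ satisfy
$$D_k(A)\asymp k^{-n/2}(\log k)^{d-1}\log\log k .$$
A convergence criterion describes the largest values of $D_k(A)$ for almost every $A$. It also
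turns out that bad approximability does not determine the exponent. For $d\ge3$ we do not find the
power of the logarithm in $\inf_A D_k(A)$, but we show that it lies between $(d-1)/2$ and $d-1$.

\bigskip

Section~\ref{secdef} fixes notation. In Section~\ref{secgen} we prove a general theorem
(Theorem~\ref{thmgen}) on the discrepancy of probability measures. Section~\ref{secbest} applies it
to the best possible rate, with a lower bound for all walks (Theorem~\ref{thmlow}) and a matching
construction in the plane (Theorem~\ref{thmplane}). Typical generators are the subject of
Section~\ref{sectyp} (Theorem~\ref{thmtyp}), and individual matrices, such as algebraic ones, are
the subject of Section~\ref{secother}. The appendix adapts two classical lower bounds to weighted
points.

\section{Notation and basic facts}\label{secdef}

From now on $n\ge1$ and $d\ge2$. For a real vector $x$, let $|x|$ be its maximum norm and $\|x\|$
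its distance to the integer lattice in that norm. The matrix $A$ is {\it badly approximable} if
$\|Ah\|^n|h|^d$ is bounded away from zero on $\ZZ^d\setminus\{0\}$. Constants, including those
implied by $\ll$, $\gg$ and $\asymp$, depend only on $n$ and $d$ unless a subscript shows otherwise.
We abbreviate
$$N:=k^{n/2},\qquad L:=\log k,\qquad \ee(x):=\exp(2\pi \mathrm{i}x).$$

For $h\in\ZZ^d$ put $r(h):=\prod_{i=1}^d\max(1,|h_i|)$. There are $O(X(\log 2X)^{d-1})$ vectors
with $r(h)\le X$. By M\"obius inversion, the number of primitive ones in $\NN^d$ is asymptotic to
\begin{equation}\label{eqprim}
\frac{X(\log X)^{d-1}}{(d-1)!\,\zeta(d)} .
\end{equation}

Let $\widehat\mu(h):=\int\ee(-h\cdot x)\rd\mu(x)$. The Fourier coefficients of $Q_A^{*k}$ are
$\varphi(Ah)^k$, where $\varphi(\theta):=n^{-1}\sum_{j=1}^n\cos 2\pi\theta_j$. From
$|\cos2\pi t|\le1-4\|2t\|^2$ and $\cos 2\pi t\ge 1-2\pi^2\|t\|^2$ one gets, as in \cite{PS},
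\begin{equation}\label{eqw}
|\varphi(\theta)|^k\le w_k(\theta):=\exp\left(-\frac{4k}{n}\|2\theta\|^2\right)
\end{equation}
and
\begin{equation}\label{eqhalf}
\varphi(\theta)^k\ge\frac12\qquad\mbox{if }\ \|\theta\|\le\frac{1}{7\sqrt k}.
\end{equation}

\section{A general theorem}\label{secgen}

The first part of the following theorem is an Erd\H{o}s--Tur\'an--Koksma inequality in which the
cube of frequencies is replaced by a hyperbolic cross. It is obtained by combining Vaaler's
polynomials \cite{Vaa} with Smolyak's construction \cite{Smo}. The other parts are lower bounds.

\begin{theorem}\label{thmgen}
Let $\mu$ be a probability measure on $\TT^d$.
\begin{enumerate}
\item For every $M\ge2$,
$$D(\mu)\ll\frac{(\log M)^{d-1}}{M}+\sum_{h\ne0,\ r(h)\le M}\frac{|\widehat\mu(h)|}{r(h)} .$$
\item For every $h\neq0$ we have $D(\mu)\gg|\widehat\mu(h)|/r(h)$.
\item Let $T\ge3$ and $h^{(1)},\ldots,h^{(J)}\in\NN^d$. Suppose that, for each $i$, any two of the
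numbers $h_i^{(1)},\ldots,h_i^{(J)}$ differ by a factor of at least $T$. Then
$$\sum_{j=1}^J\frac{|\widehat\mu(h^{(j)})|}{r(h^{(j)})}\ll D(\mu)+\frac{3^J}{T\min_j r(h^{(j)})} .$$
\end{enumerate}
\end{theorem}

\begin{proof}
\begin{enumerate}
\item Fix a box $I=I_1\times\cdots\times I_d$ and let $m:=\lfloor\log_2M\rfloor$. Vaaler's
approximation to the sawtooth function \cite[Theorem~18]{Vaa}, applied at both ends of $I_i$, gives
for every $j\ge0$ real trigonometric polynomials $V_{i,j}$ and $B_{i,j}$ in $x_i$, of degree less
than $2^j$, such that
$$|\one_{I_i}-V_{i,j}|\le B_{i,j}\ \mbox{ everywhere},\qquad \int V_{i,j}=\vol(I_i),\qquad
\int B_{i,j}=2^{-j}.$$
With $V_{i,-1}=B_{i,-1}=0$, put $U_{i,j}:=V_{i,j}-V_{i,j-1}$ and $F_{i,j}:=B_{i,j}+B_{i,j-1}$. Then
$F_{i,0}=1$, and $F_{i,j}$ dominates both $|U_{i,j}|$ and $|\one_{I_i}-V_{i,j}|$. Define
$$S_\ell:=\sum_{j_1+\cdots+j_\ell\le m}\ \prod_{i\le\ell}U_{i,j_i}\prod_{i>\ell}\one_{I_i}
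\qquad(0\le \ell\le d),$$
so that $S_0=\one_I$. Summing first over $j_\ell$ gives
$$S_{\ell-1}-S_\ell=\sum_{j_1+\cdots+j_\ell=m}\ \prod_{i<\ell}U_{i,j_i}\cdot
(\one_{I_\ell}-V_{\ell,j_\ell})\prod_{i>\ell}\one_{I_i},$$
and therefore
$$|\one_I-S_d|\le F:=d\sum_{j_1+\cdots+j_d=m}\ \prod_{i=1}^dF_{i,j_i}.$$
We have $\int S_d=\vol(I)$ and $\int F\ll m^{d-1}2^{-m}$. Both $S_d$ and $F$ contain only
frequencies with $r(h)\le 2^m$. The Fourier coefficients of $U_{i,j}$ and $F_{i,j}$ have modulus at
most $\int F_{i,j}\le3\cdot2^{-j}$. Hence those of $S_d$ and $F$ at $h$ are
$$\ll\prod_{i=1}^d\ \sum_{j\ge0,\ 2^j>|h_i|}2^{-j}\ll\frac1{r(h)} .$$
Now expand the right-hand side of
$|\mu(I)-\vol(I)|\le|\int S_d\rd\mu-\vol(I)|+\int F\rd\mu$.

\item The Koksma--Hlawka inequality \cite[Chapter~2]{KN}, for a product
$f(y)=\prod_if_i(y_i)$, gives
\begin{equation}\label{eqKH}
\left|\int f\rd\mu-\int f(y)\rd y\right|\ll D(\mu)\prod_{i=1}^d\big(\sup|f_i|+\mathrm{Var}f_i\big).
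\end{equation}
Take $f(y)=\ee(-h\cdot y)$.

\item Let $\Psi(x):=\int\prod_i(\{x_i-y_i\}-\frac12)\rd\mu(y)$. By \eqref{eqKH} we have
$\sup|\Psi|\ll D(\mu)$. If no coordinate of $h$ vanishes, then
$|\widehat\Psi(h)|=(2\pi)^{-d}|\widehat\mu(h)|/r(h)$. Choose phases $t_j$ with
$\int\Psi(x)\cos(2\pi h^{(j)}\cdot x+t_j)\rd x=|\widehat\Psi(h^{(j)})|$, and form the Riesz product
$$R(x):=\prod_{j=1}^J\big(1+\cos(2\pi h^{(j)}\cdot x+t_j)\big)\ge0 .$$
Consider a frequency $h=\sum_{j\in S}\pm h^{(j)}$ with $S\neq\emptyset$. Since $T\ge 3$, we have
$|h_i|\ge\frac12\max_{j\in S}h_i^{(j)}$ for all $i$. In particular $\int R=1$. If $|S|\ge2$, pick
$j,j'\in S$ with $h_1^{(j')}\ge Th_1^{(j)}$. Then $r(h)\ge2^{-d}Tr(h^{(j)})$. There are fewer than
$3^J$ such frequencies, so the claim follows from $\int\Psi R\le\sup|\Psi|$.\qedhere
\end{enumerate}
\end{proof}

By \eqref{eqw}, the first part shows that for all $M\ge2$,
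\begin{equation}\label{equp}
\sup_{k'\ge k}D_{k'}(A)\ll\frac{(\log M)^{d-1}}{M}+\sum_{h\ne0,\ r(h)\le M}\frac{w_k(Ah)}{r(h)} .
\end{equation}

\section{The best possible rate}\label{secbest}

We first improve the lower bound in \eqref{eqPS} by a logarithmic factor
(Section~\ref{seclow}). We then show that in the plane nothing more can be gained
(Section~\ref{secplane}).

\subsection{A lower bound for all generators}\label{seclow}

\begin{theorem}\label{thmlow}
For every $A$ and every $k\ge2$,
$$D_k(A)\gg k^{-n/2}(\log k)^{\max\{1,(d-1)/2\}} .$$
\end{theorem}

\begin{proof}
The measure $Q_A^{*k}$ is the image of the law of the simple random walk on $\ZZ^n$ at time $k$.
The expected squared Euclidean norm of that walk is $k$. By Chebyshev's inequality, $Q_A^{*k}$
gives mass at least $1-2^{-d-2}$ to a set of $O(k^{n/2})$ points. Apply Theorem~\ref{thmapp} from
the appendix.
\end{proof}

\subsection{Optimal generators in the plane}\label{secplane}

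\begin{theorem}\label{thmplane}
Let $d=2$ and $n\ge1$.
\begin{enumerate}
\item For every $k\ge2$ there is a matrix $A$ with $D_k(A)\ll k^{-n/2}\log k$.
\item If $f(k)\to\infty$, then a residual set of matrices $A$ satisfies
$D_k(A)\le f(k)\,k^{-n/2}\log k$ for infinitely many $k$.
\end{enumerate}
\end{theorem}

\begin{remark}\rm
By the second assertion, Theorem~\ref{thmlow} cannot be improved for $d=2$ even if the implied
constant is allowed to depend on $A$.
\end{remark}

The construction starts from a good lattice of prime order. Bourgain and Kontorovich
\cite[Theorems~1.2 and~1.8]{BK} proved that all but $o(X/\log X)$ of the positive integers
$q\le X$ are denominators of a reduced fraction $g/q$ whose partial quotients are bounded by an
absolute constant. For large $k$ we can thus fix such a fraction with $q$ prime and
$N/2\le q\le N$. Define
$$\sigma:\ZZ^2\to\FF_q,\qquad \sigma(h):=h_1+gh_2 \bmod q .$$
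By Zaremba's bound (see \cite[Theorem~5.17]{Nie}) there is an absolute constant $c_0\in(0,1)$ with
\begin{equation}\label{eqZ}
r(h)\ge c_0q\qquad\mbox{for all non-zero }h\in\ker\sigma .
\end{equation}

For $1\le T\le q$ and $z\in\FF_q$ put
$$|h|_T:=\max\left(\frac{|h_1|}{T},\frac{T|h_2|}{q}\right),\qquad
\|z\|_T:=\min\{|h|_T:\sigma(h)=z\}.$$
The function $\|\cdot\|_T$ is even and subadditive. We apply it to integers by reducing them
modulo $q$.

\begin{lemma}\label{lecover}
For $0<\eta\le1$, the set $\FF_q$ can be split into $O(\eta^{-2})$ classes such that
$\|z-z'\|_T\le\eta$ whenever $z$ and $z'$ lie in the same class.
\end{lemma}

\begin{proof}
If $h\ne0$ and $|h|_T\le1$, then $r(h)\le q|h|_T$. So by \eqref{eqZ} the first minimum of
$\ker\sigma$ with respect to $|\cdot|_T$ is at least $c_0$. This lattice has determinant $q$, and the
unit ball has area $4q$. By Minkowski's second theorem the second minimum is $O(1)$. Hence every $z$
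has a preimage with $|h|_T\ll1$. Cut this rectangle into $O(\eta^{-2})$ rectangles of diameter at
most $\eta$.
\end{proof}

Let $b:=4(n+2)^2$ and $U:=\lfloor\log_bq\rfloor$. For $m\in\ZZ^n\setminus\{0\}$ put
$\theta_m:=\delta|m|^{-2n-2}$, where $\delta=\delta(n)>0$ is so small that
\begin{equation}\label{eqdelta}
\sum_{m\ne0}\theta_m^{1/2}\le\frac{1}{2\sqrt b}\qquad\mbox{and}\qquad
2(n|m|+2)\theta_m<c_0\ \mbox{ for all }m\neq0 .
\end{equation}
Call a pair $(m,u)$, with $u\in\ZZ$, {\it admissible} if $\theta_m^{-1}\le b^u\le\theta_mq$. This
forces $0<u\le U$. The next lemma uses a potential argument of the kind known from the hyperplane
potential game \cite{FSU}.

\begin{lemma}\label{legame}
There is $a\in\ZZ^n$ with $\|m\cdot a\|_{b^u}>\theta_m$ for all admissible pairs $(m,u)$.
\end{lemma}

\begin{proof}
For an admissible pair let $Z(m,u):=\{x\in\ZZ^n:\|m\cdot x\|_{b^u}\le\theta_m\}$. We claim that
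\begin{equation}\label{eqslab}
|m\cdot(x-x')|\le2\theta_mb^u\qquad\mbox{if }x,x'\in Z(m,u)\mbox{ and }|x-x'|\le b^u .
\end{equation}
Indeed, take preimages $h,h'$ of $m\cdot x$ and $m\cdot x'$ under $\sigma$ with
$|h|_{b^u},|h'|_{b^u}\le\theta_m$. Then $y:=(m\cdot(x-x'),0)-h+h'$ lies in $\ker\sigma$, and
$$|y_1|\le(n|m|+2)b^u,\qquad |y_2|\le2\theta_mq/b^u .$$
Both bounds are at least $1$, so $r(y)<c_0q$ by \eqref{eqdelta}. Thus $y=0$, which gives
\eqref{eqslab}.

We now choose cubes $C_U\supset C_{U-1}\supset\cdots\supset C_0$, where $C_v$ is a translate of
$\{1,\ldots,b^v\}^n$ in $\ZZ^n$. At stage $v$, an admissible pair with $u\ge v$ has weight
$(\theta_mb^{u-v})^{1/2}$ if $Z(m,u)$ meets $C_v$, and weight $0$ otherwise. Let $\Phi_v$ be the
total weight. We keep $\Phi_v\le b^{-1/2}$. For $v=U$ this holds for any cube, by \eqref{eqdelta}.

Suppose that it holds for some $v\ge1$, and split $C_v$ into $b^n$ subcubes. A pair of positive
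weight has $\theta_mb^u\le b^{v-1}$. Choose $i$ with $|m_i|=|m|$, and consider a row of $b$ subcubes
parallel to the $i$-th axis. By \eqref{eqslab}, the $i$-th coordinates of two points of $Z(m,u)$ in
this row differ by at most $(n+1)b^{v-1}$. So $Z(m,u)$ meets at most a fraction $(n+2)/b$ of the
subcubes, and on these its weight grows by the factor $\sqrt b$. Hence there is a subcube $C_{v-1}$
for which the pairs with $u\ge v$ have total weight at most $(n+2)b^{-1/2}\Phi_v=\Phi_v/2$. The
pairs with $u=v-1$ add at most $b^{-1/2}/2$, so $\Phi_{v-1}\le b^{-1/2}$.

Finally let $C_0=\{a\}$. An admissible pair with $a\in Z(m,u)$ would have weight at least $1$ at
stage $0$, which is impossible.
\end{proof}

The entries of $a$ may still satisfy a fairly short linear relation modulo $q$. We remove all such
relations by a random perturbation inside a large Bohr set.

\begin{lemma}\label{lekey}
If $q$ is large, there is $z\in\FF_q^n$ with the following two properties.
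\begin{enumerate}
\item If $m\in\ZZ^n\setminus\{0\}$ and $\sigma(h)=m\cdot z$, then $r(h)\ge q\exp(-C|m|)$, where $C$
depends only on $n$.
\item We have $m\cdot z\ne0$ whenever $0<|m|\le q^{1/n}/8$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $K=K(n)$ be a large integer. For $1\le v\le U/K$ let $M_v$ be the largest power of $2$ dividing
$v$, and put $\eta_v:=\delta M_v^{-2n-3}/(2n)$. Apply Lemma~\ref{lecover} with $T=b^{Kv}$ and
$\eta=\eta_v$ for each $v$, and take the common refinement of these partitions. Since
$\sum_{v\le V}\log_2M_v\le V$, it has at most $\exp(O(U/K))$ classes, with an implied constant
independent of $K$. Fix $K$ so that this is at most $q^{\varepsilon}$, where $\varepsilon:=1/(4n)$.
The largest class $E$ then has $|E|\ge q^{1-\varepsilon}$. Put
$$z_i:=a_i+x_i-x_i'\qquad(1\le i\le n),$$
where the $x_i$ and $x_i'$ are independent and uniform on $E$.

The first property holds for every outcome. If $(m,Kv)$ is admissible and $|m|\le M_v$, then
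Lemma~\ref{legame} gives
\begin{equation}\label{eqmark}
\|m\cdot z\|_{b^{Kv}}\ge\theta_m-n|m|\eta_v\ge\theta_m/2 .
\end{equation}
Suppose that $\sigma(h)=m\cdot z$ and $S:=q/r(h)>\exp(C|m|)$. With $H:=\max(1,|h_1|)$ we have
$HS=q/\max(1,|h_2|)$. So every $T\in[HS^{1/3},HS^{2/3}]$ satisfies
$$|h|_T\le S^{-1/3}\qquad\mbox{and}\qquad S^{1/3}\le T\le qS^{-1/3}.$$
If $C$ is large, then $S^{-1/3}<\theta_m/2$, and the interval contains a number $T=b^{Kv}$ with $v$
divisible by the least power of $2$ that is at least $|m|$. Then $(m,Kv)$ is admissible and
$|m|\le M_v$. This contradicts \eqref{eqmark}.

We turn to the second property. If $n=1$, the first property with $m=1$ and $h=0$ shows that
$z\neq0$, and this suffices because $q$ is prime. Let $n\ge2$ and $X:=\lfloor q^{1/n}/8\rfloor$. Put
$$\nu(j):=\Big|\frac1{|E|}\sum_{x\in E}\ee(jx/q)\Big|^2,\qquad
S_j:=\sum_{0<|t|\le X}\nu(jt)\qquad(j\in\FF_q).$$
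By Parseval's identity, $\sum_j\nu(j)=q/|E|\le q^\varepsilon$. Since $q$ is prime and $2X<q$, it
follows that $1+S_j\le q^\varepsilon$ for $j\ne0$, and that
$\sum_{j\ne0}S_j\le2Xq^\varepsilon$. The probability that $m\cdot z=0$ is at most
$q^{-1}\sum_j\prod_i\nu(jm_i)$. Thus the expected number of relations with $0<|m|\le X$ is at most
$$\frac{(2X+1)^n}{q}+\frac1q\sum_{j\ne0}\big((1+S_j)^n-1\big)
\le\Big(\frac38\Big)^n+2nXq^{n\varepsilon-1}\le\frac9{64}+nq^{-1/4}.$$
For large $q$ this is less than $1$, so some outcome has no such relation.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thmplane}]
\begin{enumerate}
\item We may assume that $k$ is large. Take $z$ from Lemma~\ref{lekey}. The lattice
$\{m\in\ZZ^n:m\cdot z=0\}$ has index $q$ and first minimum at least $q^{1/n}/8$. By Minkowski's
second theorem it has a basis of vectors of length $O(q^{1/n})$. Let $P$ be the matrix with these
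columns. Choose $m^{(1)},m^{(2)}\in\ZZ^n$ with $m^{(1)}\cdot z=1$ and $m^{(2)}\cdot z=g$ in $\FF_q$,
and define the $n\times2$ matrix
$$A:=\tfrac12P^{-1}\big(m^{(1)},m^{(2)}\big).$$
For $h\in\ZZ^2$ let $p\in\ZZ^n$ be nearest to $2Ah$, and put $m(h):=P(2Ah-p)$. Then
$$m(h)\in\ZZ^n,\qquad m(h)\cdot z=\sigma(h),\qquad |m(h)|\ll q^{1/n}\|2Ah\|\le\sqrt k\,\|2Ah\|.$$
Hence $w_k(Ah)\le\exp(-c|m(h)|^2)$ with $c=c(n)>0$.

Let $M:=c_0q/9$. The set $\{h:r(h)\le M\}$ is covered by the rectangles $|h_1|\le2^{j+1}$,
$|h_2|\le 2^{-j}M$, where $0\le j\le\log_2M$. Two points of one rectangle satisfy
$r(h-h')\le8M<c_0q$, so $\sigma$ is injective on each rectangle by \eqref{eqZ}. Therefore $m(h)$
takes each value $O(\log q)$ times on this set, and it vanishes only at $h=0$. The first property in
Lemma~\ref{lekey} now gives
\begin{equation}\label{eqsum}
\sum_{h\ne0,\ r(h)\le M}\frac{w_k(Ah)}{r(h)}\ll\frac{\log q}{q}\sum_{m\ne0}\exp(C|m|-c|m|^2)
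\ll\frac{\log q}{q}.
\end{equation}
Since $q\asymp k^{n/2}$, the assertion follows from \eqref{equp}.

\item Let $\mathcal{O}$ be a non-empty open set of matrices. Fix $s\in\NN$ so large that every
translate of $s^{-1}\ZZ^{n\times2}$ meets $\mathcal{O}$. For large $k$ take $A$ as above, and choose
an integer matrix $Y$ with $A':=(A+Y)/s\in\mathcal{O}$. Then $\|2Ah\|\le s\|2A'h\|$, so
$w_{s^2k}(A'h)\le w_k(Ah)$. The right-hand side of \eqref{equp} is continuous in the matrix. By
\eqref{eqsum}, all $A''$ near $A'$ satisfy $D_{k'}(A'')\ll s^n(k')^{-n/2}\log k'$ with $k'=s^2k$.
Since $f(k')\to\infty$, for every $k_0$ the matrices that satisfy the claimed inequality at some time
beyond $k_0$ contain a dense open set. Intersect these sets over $k_0$.\qedhere
\end{enumerate}
\end{proof}

\section{Typical generators}\label{sectyp}

In this section $A$ is uniformly distributed on $[0,1)^{n\times d}$. For $h\neq0$ the point $Ah$ is
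then uniform on $\TT^n$, and $Ah$ and $Ah'$ are independent modulo $1$ if $h$ and $h'$ are linearly
independent. The following theorem is a counterpart for random walks of results on Kronecker
sequences by Kesten \cite{Kes}, on the circle, and by Beck \cite{Beck}.

\begin{theorem}\label{thmtyp}
Let $n\ge1$ and $d\ge2$.
\begin{enumerate}
\item There are constants $c_1,c_2>0$ such that the probability of
$$c_1\le\frac{k^{n/2}D_k(A)}{(\log k)^{d-1}\log\log k}\le c_2$$
tends to $1$ as $k\to\infty$.
\item Let $f$ be a positive non-decreasing function. If $\sum_{j\ge1}1/f(j)$ converges, then
$$D_k(A)\ll_{A,f}k^{-n/2}(\log k)^{d}f(\log\log k)$$
for almost every $A$. If the series diverges, this bound fails for almost every $A$.
\end{enumerate}
\end{theorem}

Both upper bounds come from one tail estimate.

\begin{lemma}\label{letail}
There is a constant $C$ such that, for large $k$ and all $\lambda\ge1$,
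$$\PP\left(\sup_{k'\ge k}D_{k'}(A)>C\,\frac{L^{d-1}(\log L+\lambda)}{N}\right)\ll\frac1\lambda .$$
\end{lemma}

\begin{proof}
Use \eqref{equp} with $M=N$, and put $\tau:=\lambda L^{d-1}/N$. Note that
$\int w_k\le\int w_k^{2/3}\ll1/N$, the integrals being over $\TT^n$. The vectors $h$ on the
coordinate axes contribute $O(L/N)$ in expectation, so their contribution exceeds $\tau$ with
probability $O(1/\lambda)$.

Every other frequency is a multiple $jh$ of a primitive vector $h$ that has at least two non-zero
coordinates, and then $r(jh)\ge j^2r(h)$. For the rest of the proof, $h$ runs over such primitive
vectors with $r(h)\le N$, one from each pair $\pm h$. It remains to bound $\sum_hY_h$, where
$$Y_h:=\frac{W(Ah)}{r(h)},\qquad W(\theta):=\sum_{j\ne0}\frac{w_k(j\theta)}{j^2}<4 .$$
The $Y_h$ are pairwise independent. We have
$\int W^{2/3}\le\sum_{j\ne0}|j|^{-4/3}\int w_k^{2/3}\ll1/N$, and so $\int W$ and $\int W^2$ are also
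$O(1/N)$.

Let $X:=4/\tau$. Dyadic summation gives $\sum_{r(h)\le X}r(h)^{-2/3}\ll X^{1/3}L^{d-1}$. Since
$Y_h>\tau$ is possible only if $r(h)\le X$,
$$\PP\big(\max_hY_h>\tau\big)\le\tau^{-2/3}\sum_{r(h)\le X}\EE Y_h^{2/3}
\ll\frac{L^{d-1}}{\tau N}=\frac1\lambda .$$
For $Y_h':=\min(Y_h,\tau)$ we get in the same way
\begin{eqnarray*}
\sum_h\EE Y_h'&\ll&\frac1N\sum_{r(h)\le X}\frac{\tau^{1/3}}{r(h)^{2/3}}
+\frac1N\sum_{r(h)>X}\frac1{r(h)}\ \ll\ \frac{L^{d-1}(\log L+\lambda)}{N},\\
\sum_h\EE (Y_h')^2&\ll&\frac1N\sum_{r(h)\le X}\frac{\tau^{4/3}}{r(h)^{2/3}}
+\frac1N\sum_{r(h)>X}\frac1{r(h)^2}\ \ll\ \frac{\tau L^{d-1}}{N}=\frac{\tau^2}{\lambda}.
\end{eqnarray*}
By Chebyshev's inequality, $\sum_hY_h'$ exceeds its mean by more than $\tau$ with probability
$O(1/\lambda)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thmtyp}]
\begin{enumerate}
\item The upper bound is Lemma~\ref{letail} with $\lambda=\log L$.

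For the lower bound put $X_0:=N/L^{d-1}$ and $X_1:=X_0L^{1/5}$. Let $\mathcal{H}$ be the set of
primitive $h\in\NN^d$ with $X_0\le r(h)\le X_1$. Call $h\in\mathcal{H}$ {\it resonant} if
$\|Ah\|\le1/(7\sqrt k)$. These events are pairwise independent and have probability $(2/7)^n/N$.
Let $\Sigma$ be the sum of $1/r(h)$ over the resonant vectors. By \eqref{eqprim},
$$\EE\Sigma\gg\frac{L^{d-1}\log L}{N},\qquad
\mathrm{Var}\,\Sigma\ll\frac{L^{d-1}}{NX_0}=\left(\frac{L^{d-1}}{N}\right)^2 .$$
So $\Sigma\gg L^{d-1}(\log L)/N$ with probability $1-o(1)$. The number $J$ of resonant vectors has
mean $O(L^{1/5})$, so $J\le L^{1/4}$ with probability $1-o(1)$.

Let $T:=\exp(L^{1/3})$. For given $h$ and $i$, the number of $h'\in\mathcal{H}$ with
$h_i/T<h_i'<Th_i$ is
$$\ll\sum_{h_i/T<t<Th_i}\frac{X_1L^{d-2}}{t}\ll X_1L^{d-2}\log T=NL^{-7/15}.$$
The expected number of such pairs of distinct resonant vectors is therefore
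$O(L^{1/5-7/15})=o(1)$. Thus, with probability $1-o(1)$, the third part of Theorem~\ref{thmgen}
applies to the resonant vectors. Together with \eqref{eqhalf} it gives
$\Sigma\ll D_k(A)+3^J/(TX_0)$, and the last term is $o(1/N)$.

\item Suppose that the series converges. Apply Lemma~\ref{letail} with $k=2^j$ and
$\lambda=Lf(\log L)$. By Cauchy condensation the sum of $1/\lambda$ over $j$ is finite. The
Borel--Cantelli lemma gives the bound on $[2^j,2^{j+1})$ for all large $j$, almost surely.

Suppose that the series diverges. Fix $K\in\NN$ and put
$\Phi(r):=K(\log r)^df(\log\log r+2)$. For primitive $h\in\NN^d$ with $r=r(h)\ge 3$, consider the
event $\|Ah\|^n\le1/(r\Phi(r))$. By \eqref{eqprim} and condensation, the probabilities have a
divergent sum. The sum still diverges if we keep only those $h$ with $\Phi(r)\le r$, because
$\sum_hr(h)^{-2}<\infty$. The events are pairwise independent, so almost surely infinitely many of
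them occur. For each of these take $k:=\lfloor(r\Phi(r))^{2/n}/49\rfloor$, and note that $k\le r^4$.
By \eqref{eqhalf} and the second part of Theorem~\ref{thmgen},
$$k^{n/2}D_k(A)\gg k^{n/2}/r\gg\Phi(r)\gg K(\log k)^df(\log\log k)$$
when $r$ is large. As $K$ is arbitrary, the proof is complete.\qedhere
\end{enumerate}
\end{proof}

\section{Other generators}\label{secother}

For an individual matrix, the rate is controlled by
$$\rho_A(R):=\min\{r(h):h\in\ZZ^d\setminus\{0\},\ \|Ah\|\le1/R\}\qquad(R\ge1).$$
Dirichlet's theorem gives $\rho_A(R)\ll R^n$. Let $\omega(A)\in[1,\infty]$ be the supremum of those
$\omega$ for which $\|Ah\|^n\le r(h)^{-\omega}$ has infinitely many solutions $h\in\ZZ^d$.

\begin{theorem}\label{thmind}
For every $A$ and all large $k$,
$$\frac{1}{\rho_A(7\sqrt k)}\ll D_k(A)\ll\frac{(\log k)^{d-1}}{\rho_A(\sqrt k/\log k)} .$$
Consequently,
$$\liminf_{k\to\infty}\frac{\log(1/D_k(A))}{\log k}=\frac{n}{2\omega(A)} .$$
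\end{theorem}

\begin{proof}
The lower bound follows from \eqref{eqhalf} and the second part of Theorem~\ref{thmgen}. For the
upper bound let $M:=2^{-d-1}\rho_A(\sqrt k/L)$. Then $M\ll N$, and we may assume that $M\ge2$. If
$h\ne0$ and $r(h)\le M$, then $r(2h)<\rho_A(\sqrt k/L)$, so $w_k(Ah)\le\exp(-4L^2/n)$. The sum in
\eqref{equp} is therefore $O(1/N)$, and the upper bound follows.

If $\omega<\omega(A)$, then $\rho_A(R)\le R^{n/\omega}$ for arbitrarily large $R$. If
$\omega>\omega(A)$, then $\rho_A(R)\gg_{A,\omega}R^{n/\omega}$ for all $R$. This gives the last
assertion.
\end{proof}

We apply this to the classical badly approximable matrices, which go back to Perron (see
\cite[Chapter~II]{Sch}). Let $\gamma_1,\ldots,\gamma_{n+d}$ be the conjugates of a totally real
algebraic integer of degree $n+d$ whose minimal polynomial has the full symmetric group as its Galois
group. For $y=(p,h)\in\RR^n\times\RR^d$ put $\ell_i(y):=\sum_{j=1}^{n+d}y_j\gamma_i^{j-1}$. With the
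invertible matrix $V:=(\gamma_i^{j-1})_{i,j\le n}$, define $A_\gamma$ by
$$(\ell_1(y),\ldots,\ell_n(y))^\top=V(p+A_\gamma h).$$
For example, $A_\gamma=(\gamma,\gamma^2)$ if $n=1$, $d=2$ and $\gamma^3-4\gamma+1=0$.

\begin{corollary}
\begin{enumerate}
\item The matrix $A_\gamma$ is badly approximable, and
$D_k(A_\gamma)\ll_{\gamma,\varepsilon}k^{-n/2+\varepsilon}$ for every $\varepsilon>0$.
\item For $n=1$ and $d=2$ there is a badly approximable $A$ with $D_k(A)\gg k^{-1/4}$ for
infinitely many $k$. So in this case the upper bound in \eqref{eqPS} is attained.
\end{enumerate}
\end{corollary}

\begin{proof}
\begin{enumerate}
\item Let $y=(p,h)$ be an integer vector with $h\ne0$ and $|p+A_\gamma h|\le1$. Then
$|y|\asymp_\gamma|h|$. The product of all $\ell_i(y)$ is a non-zero integer, so
$|p+A_\gamma h|^n|h|^d\gg_\gamma1$. Thus $A_\gamma$ is badly approximable.

To prove that $\omega(A_\gamma)=1$, we show by induction on $u$ that every rational subspace $S$ of
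dimension $u$ contains only finitely many integer solutions of
$|p+A_\gamma h|^n\le r(h)^{-1-\varepsilon}$. Some $u$ of the forms $\ell_1,\ldots,\ell_{n+d}$ are
independent on $S$. By the action of the Galois group, any $u$ of them are. If $u\le n$, this gives
$|y|\ll_{\gamma,S}|p+A_\gamma h|\le 1$, and we are done. If $u>n$, we can complete
$\ell_1,\ldots,\ell_n$ by $u-n$ of the coordinates $h_i$ to $u$ independent forms on $S$. At a
solution with $h\neq0$, their product is
$$\ll_\gamma|p+A_\gamma h|^nr(h)\le r(h)^{-\varepsilon}\ll_{\gamma,\varepsilon}|y|^{-\varepsilon}.$$
Schmidt's subspace theorem \cite[Chapter~VI]{Sch} states that the integer points at which a product
of $u$ independent linear forms in $u$ variables, with algebraic coefficients, is
$O(|y|^{-\varepsilon})$ lie in finitely many proper rational subspaces. This completes the
induction. Now apply Theorem~\ref{thmind}.

\item Let $\alpha$ have partial quotients $a_{j+1}=q_j$, where the $q_j$ are the denominators of its
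convergents. Then $\|q_j\alpha\|\le q_j^{-2}$ and $\inf_{t\in\NN}t^2\|t\alpha\|>0$. Badziahin,
Pollington and Velani \cite[Theorem~2]{BPV} proved that the second condition guarantees a $\beta$
with $\inf_{t\in\NN}t^{1/2}\max(\|t\alpha\|,\|t\beta\|)>0$. By Khintchine's transference principle
\cite[Chapter~IV]{Sch}, the $1\times2$ matrix $A=(\alpha,\beta)$ is badly approximable. Use the lower
bound of Theorem~\ref{thmind} with $h=(q_j,0)$ and $k=\lfloor q_j^4/49\rfloor$.\qedhere
\end{enumerate}
\end{proof}

\begin{remark}\rm
The matrix in the first part of Theorem~\ref{thmplane} depends on $k$. We do not know the best bound
that one fixed matrix can satisfy for all $k$. In the plane it lies between $k^{-n/2}\log k$ and
$k^{-n/2}(\log k)^2(\log\log k)^{1+\varepsilon}$, by Theorems~\ref{thmlow} and~\ref{thmtyp}.
\end{remark}

\section{Appendix: Measures concentrated on few points}

Theorem~\ref{thmlow} used the lower bounds of Roth \cite{Roth} and Schmidt \cite{Sch72} for a
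measure with unequal weights and a small remainder. The methods of Roth and Hal\'asz \cite{Hal}
cover this case, as we now verify.

\begin{theorem}\label{thmapp}
Let $\mu$ be a probability measure on $[0,1)^d$ that gives mass at least $1-2^{-d-2}$ to a set
$\mathcal{P}$ of at most $X$ points, where $X\ge2$. Then
$$D(\mu)\gg X^{-1}(\log X)^{\max\{1,(d-1)/2\}} .$$
\end{theorem}

\begin{proof}
Let $\Delta(x):=\mu([0,x))-x_1\cdots x_d$. A dyadic box of shape $(j_1,\ldots,j_d)$ has side lengths
$2^{-j_i}$, and its level is $j_1+\cdots+j_d$. Let $\chi_R$ be the $\pm1$-valued product Haar
function of such a box $R$. The integral of $\chi_R$ over $\{x:x_i>y_i\mbox{ for all }i\}$ vanishes
unless $y\in R$, and its modulus is at most $2^{-d}\vol(R)$. Hence
$$\Big|\,|\langle\Delta,\chi_R\rangle|-4^{-d}\vol(R)^2\Big|\le2^{-d}\vol(R)\,\mu(R).$$
It follows that $\sum_R|\langle\Delta,\chi_R\rangle|\le2^{-l}$, where $R$ runs over the boxes of any
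one shape of level $l$.

Choose $m$ with $2X\le2^m<4X$. For a shape $j$ of level $m$, let $f_j:=\sum_R\pm\chi_R$, with the
signs of the numbers $\langle\Delta,\chi_R\rangle$. At least half of the boxes miss $\mathcal{P}$,
and these have total mass at most $2^{-d-2}$. Therefore
$$\langle\Delta,f_j\rangle\ge2^{-m}\big(\tfrac12\,4^{-d}-2^{-d}\,2^{-d-2}\big)=4^{-d-1}2^{-m}.$$
The $f_j$ are orthonormal, and there are $\gg m^{d-1}$ of them. Bessel's inequality gives
$D(\mu)\ge\|\Delta\|_{L^2}\gg m^{(d-1)/2}2^{-m}$, which is the claim for $d\ge3$.

For $d=2$ put $G:=\prod_{a=0}^m(1+tf_{(a,m-a)})-1$ with $t:=1/256$. A product of the functions with
indices $a_1<\cdots<a_s$ is a sum, with signs $\pm1$, of the Haar functions of shape $(a_s,m-a_1)$.
So $G+1\ge0$ has integral $1$, and $\|G\|_{L^1}\le2$. Moreover,
$$\langle\Delta,G\rangle\ge\frac{m+1}{2^m}\Big(\frac{t}{64}-t^2\sum_{u\ge1}\frac{(1+t)^{u-1}}{2^u}\Big)
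\ge\frac{m+1}{2^m}\Big(\frac t{64}-2t^2\Big)\gg\frac{m}{2^m}.$$
Hence $D(\mu)\gg X^{-1}\log X$.
\end{proof}

\end{document}
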